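# Zeros of the partition function at first order transitions without the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at every first order transition of a system with positive Boltzmann weights, the zeros of the partition function meet the real axis at a right angle with density $l/2\pi$, where $l$ is the reduced latent heat. For finite range systems, on a lattice or in the continuum, with two phases whose specific heats equal their energy fluctuations, the zeros follow the locus $r=e^{(\Delta c/2l)\theta^2}$ in the mean. Under two mixing conditions, imposed at the transition point only, we obtain the locus and the density to all orders. The density is $2\pi g=l\{1+[\frac32(\Delta c/l)^2-\Delta_3/2l]\theta^2+\cdots\}$, where $\Delta_3$ is the jump of the third cumulant per unit volume. We verify these conditions for the liquid–vapour transition of the continuum Widom–Rowlinson fluid at low temperature.

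---

A latent heat can appear only in the thermodynamic limit, since a finite system has an analytic free energy. Yang and Lee [1] traced the singularity to complex zeros that close in on the real axis, and Fisher [2] carried the idea over to complex temperature. The familiar picture of a first order transition is a line of zeros crossing the axis with a density proportional to the latent heat. Outside the reach of the circle theorem, the usual derivations [3] assume that such a line exists.

K.-C. Lee [4] treated continuum systems by replacing the energy distribution with two Gaussian peaks (see also [5]). With $t=1-T_c/T$ and $e^t=re^{i\theta}$, he obtained

$$\ln r=\frac{\Delta c}{2l}\theta^2,\qquad 2\pi g(\theta)=l\Big\{1+\frac32\Big(\frac{\Delta c}{l}\Big)^2\theta^2\Big\},\tag{1}$$

where $\Delta c$ is the jump of the reduced specific heat. The closest rigorous work known to us is that of Biskup, Borgs, Chayes, Kleinwaks and Kotecký [6]. They locate individual zeros with exponential accuracy, starting from a representation of the partition function at complex parameters as a sum over metastable phases. They establish this representation for periodic lattice models with a convergent Pirogov–Sinai expansion. It is not available at a general first order transition.

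We show that an upper bound on the modulus of the partition function is enough, and that such bounds follow from information at real parameters. We first prove an inequality for the zeros of a holomorphic function. In physical terms it yields the following results.

1. For every system with positive weights, a transition is of first order if and only if the zeros have positive linear density at the transition point. That density is $l/2\pi$.
2. A double Gaussian energy distribution, even one accurate to a relative error $e^{-\sqrt N}$, does not imply the locus (1).
3. The locus does hold for finite range systems with two phases that obey the fluctuation formula for the specific heat.
4. Under quantitative versions of these hypotheses, the jumps of the free energy derivatives determine the locus and density to all orders, and the density in (1) acquires a further term. This applies to a fluid in $\mathbb R^d$.

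Our estimates concern the counting function and the mean displacement of the zeros. They allow a vanishing fraction of stray zeros, and do not supersede the finer estimates of [6] for the models treated there.

Write $t=\xi+i\theta$, so that $\xi=\ln r$, and let $Q_R$ be the square $|\xi|,|\theta|\le R$. The sum $\sum_{Q_R}$ runs over the zeros in $Q_R$, with multiplicity. We denote by $\mathcal N(R,I)$ the number of these zeros with $\theta$ in an interval $I\subset[-R,R]$. The constant $C$ may change from line to line.

Let $F$ be holomorphic in $|t|<2R$. Suppose that, for some $L\ge0$ and $\epsilon\ge0$,

$$\ln|F(t)|\le L|\xi|\quad(|t|<2R),\qquad \ln|F(\pm R)|\ge LR-\epsilon .\tag{2}$$

We rescale so that $R=1$ and put $v=L|\xi|-\ln|F|\ge0$. Let $\psi$ map the half disc $\{|t|<2,\ \xi>0\}$ conformally onto the unit disc, with $\psi(1)=0$. By reflection, $\psi$ continues conformally across the open diameter. Hence $|\psi'|$ and $(1-|\psi|)/\xi$ lie between positive absolute constants for $|t|\le3/2$, $\xi>0$.

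Apply Jensen's formula to $Fe^{-Lt}$ as a function of $\psi$. For $\rho<1$, the mean of $v$ on the circle $|\psi|=\rho$, plus the sum of $\ln(\rho/|\psi|)$ over the zeros inside it, equals $v(1)\le\epsilon$. Both terms are nonnegative, so each is at most $\epsilon$. We let $\rho\to1$ in the second and integrate the first over $\rho$. Treating the left half disc in the same way, we obtain

$$\sum_{Q_1}|\xi|\le C\epsilon,\qquad \int_{|t|\le3/2,\ |\xi|\le2\delta}v\,d\xi\,d\theta\le C\epsilon\delta\qquad(0<\delta\le1/8).\tag{3}$$

For a smooth $\phi$ with compact support in the disc,

$$\sum_{\rm zeros}\phi=\frac L\pi\int\phi(i\theta)\,d\theta-\frac1{2\pi}\int v\,\nabla^2\phi\,d\xi\,d\theta .$$

Choose $0\le\phi_\pm\le1$, supported in $|\xi|\le2\delta$, with $|\nabla^2\phi_\pm|\le C\delta^{-2}$. Let $\phi_+$ equal 1 on $[-\delta,\delta]\times I$ and vanish when $\theta$ is farther than $\delta$ from $I$. Let $\phi_-$ vanish for $\theta\notin I$ and equal 1 at the points $i\theta$ with $\theta\in I$ farther than $\delta$ from the ends of $I$.

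By (3), at most $C\epsilon/\delta$ zeros in $Q_1$ have $|\xi|>\delta$, and $\int v|\nabla^2\phi_\pm|\le C\epsilon/\delta$. Therefore $\mathcal N(1,I)$ differs from $L|I|/\pi$ by at most $C(L\delta+\epsilon/\delta)$. Optimizing over $\delta$ proves our first theorem.

**Theorem I.** *Under (2), with an absolute constant $C$,*

$$\sum_{Q_R}|\xi|\le C\epsilon R,\qquad \Big|\mathcal N(R,I)-\frac{L|I|}\pi\Big|\le C\big(\epsilon+\sqrt{\epsilon LR}\big).$$

This is a local relative of the Erdős–Turán inequality and of the Cartwright–Levinson theorem [7], and the smoothing argument comes from that literature.

The theorem can be bent to follow a curve. Let $P_1,P_2$ be real polynomials vanishing at 0, and suppose that $D=P_2-P_1$ has $D'(0)=l>0$. Near $\theta=0$ the equation

$$D\big(\Xi(\theta)+i\theta\big)=2\pi i\,G(\theta)\tag{4}$$

defines real analytic functions $\Xi=O(\theta^2)$ and $G=l\theta/2\pi+O(\theta^3)$. Suppose that a holomorphic function $M$ satisfies, for $|t|\le5R$,

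$$\begin{aligned}N^{-1}\ln|M(t)|&\le\max_j{\rm Re}\,P_j(t)+\eta,\\ N^{-1}\ln|M(t)|&\ge\max_jP_j(t)-\eta\qquad\text{if $t$ is real.}\end{aligned}\tag{5}$$

For small $R$ we may use $w=D(t)/l$ as a coordinate. The function $F=M\exp\{-N(P_1+P_2)/2-N\eta\}$ then satisfies (2) in the variable $w$, with $2R$ in place of $R$, $L=Nl/2$ and $\epsilon=2N\eta$. Since $dw/dt=1+O(R)$, the image of $Q_R$ lies in $Q_{2R}$, and

$$|\xi-\Xi(\theta)|\le2|{\rm Re}\,w|,\qquad |{\rm Im}\,w-2\pi G(\theta)/l|\le|{\rm Re}\,w| .$$

The first inequality transfers the displacement bound of Theorem I. To transfer the count, put $\delta=\min(R/4,\sqrt{\eta R/l})$ and discard the at most $CN\eta R/\delta$ zeros with $|{\rm Re}\,w|>\delta$. The remaining zeros have $|\xi|\le R$. For them, the condition $0\le\theta\le R$ agrees with $0\le{\rm Im}\,w\le2\pi G(R)/l$ up to a shift of the ends by $\delta$. We arrive at the following.

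**Corollary 1.** *If $R$ is small enough, depending only on $P_1$ and $P_2$, then (5) implies, with an absolute constant $C$,*

$$\frac1N\sum_{Q_R}|\xi-\Xi(\theta)|\le C\eta R,\qquad \Big|\frac{\mathcal N(R,[0,R])}N-G(R)\Big|\le C\big(\eta+\sqrt{\eta lR}\big).$$

We now turn to phase transitions. As in [4], let $M_N(t)=\langle e^{tX_N}\rangle$ be the partition function of a system of size $N$, divided by its value at the transition point. For a temperature driven transition, $X_N$ is $\beta_c$ times the energy. It may equally be a magnetization or a particle number. We assume that $p_N=N^{-1}\ln M_N$ converges to a finite limit $p$ on a real interval about 0. By convexity the convergence is locally uniform, and the slopes $u_1=p'(0-)$ and $u_2=p'(0+)$ exist. Put $l=u_2-u_1$.

From now on, $o(\cdot)$ and $O(\cdot)$ in estimates involving $R$ refer to the upper limit $N\to\infty$ at fixed $R$, followed by $R\to0$.

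Positivity of the weights gives $|M_N(t)|\le M_N(\xi)$, an inequality also exploited in [8]. Define

$$l_N=\frac{p_N(2R)+p_N(-2R)}{2R},\qquad e_N=\max_\pm\Big[\tfrac12p_N(\pm2R)-p_N(\pm R)\Big],$$

and $b_N=[p_N(2R)-p_N(-2R)]/4R$. A convex function lies below its chords, so $p_N(\xi)\le b_N\xi+l_N|\xi|/2$ for $|\xi|\le2R$. Thus $F=M_Ne^{-Nb_Nt}$ satisfies (2) with $L=Nl_N/2$ and $\epsilon=Ne_N$.

The existence of the one-sided slopes gives $l_N=l+o(1)$ and $e_N=o(R)$. If $p(\xi)=u_j\xi+O(\xi^2)$ on the two sides, these errors become $O(R)$ and $O(R^2)$. Theorem I now gives a statement valid for every model.

**Theorem II.** *For every $N$, and every $R$ with $M_N(\pm2R)$ finite,*

$$\frac1N\sum_{Q_R}|\xi|\le CRe_N,\qquad \Big|\frac{\mathcal N(R,I)}N-\frac{l_N|I|}{2\pi}\Big|\le C\big(e_N+\sqrt{Rl_Ne_N}\big).$$

*Consequently, uniformly in $I$,*

$$\frac1N\sum_{Q_R}|\ln r|=o(R^2),\qquad \frac{\mathcal N(R,I)}N=\frac{l|I|}{2\pi}+o(R).\tag{6}$$

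*If the specific heat is bounded on both sides, the errors are $O(R^3)$ and $O(R^{3/2})$. In particular, $l>0$ if and only if the number of zeros in $Q_R$ is not $o(NR)$.*

When $l>0$, the square $Q_R$ holds about $NlR/\pi$ zeros. By (6) they are evenly spread in $\theta$, and their mean distance from the unit circle is $o(R)$. Nothing has been assumed about the interaction, the number of phases or the boundary conditions. The theorem covers continuum fluids, quantum systems at complex temperature, and transitions into phases with Goldstone modes.

The curvature in (1) is more delicate. Start from two Gaussian peaks of equal weight, with means $Nu_j$ and variances $Nc_j$. Replace a fraction $\varepsilon=e^{-\sqrt N}$ of each by a Gaussian with the same mean and variance $Nc_j'$, where $0<c_j'<c_j$. The probability density changes by a factor $1+O(\varepsilon)$, uniformly on the line, and $p$ does not change. However,

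$$M_N=\tfrac12\sum_je^{Nu_jt}\big[(1-\varepsilon)e^{Nc_jt^2/2}+\varepsilon e^{Nc_j't^2/2}\big].$$

In the sector $|\xi|\le|\theta|/2$, away from the origin, the second term of each bracket dominates exponentially. The zeros there approach the curve ${\rm Re}[lt+(c_2'-c_1')t^2/2]=0$. By (6), this sector holds all but a vanishing fraction of the zeros in $Q_R$. The coefficient of $\theta^2$ in the locus is therefore $(c_2'-c_1')/2l$, which can be any number in $(-c_1/2l,\,c_2/2l)$. A proof of (1) must use more than the shape of the peaks. We shall use locality.

Divide space into cells $x\in\mathbb Z^d$, each with a state in a standard Borel space. Distances between cells are measured in the maximum norm, and cells at distance 1 are called adjacent. Let $\gamma_\Lambda(\cdot|\sigma)$ be the translation invariant Gibbs kernels at the transition point. We call the system *of finite range* if the following hold.

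- The law that $\gamma_\Lambda(\cdot|\sigma)$ gives to the cells of $\Lambda$ depends only on the cells adjacent to $\Lambda$. It is bounded by $\lambda^{\otimes\Lambda}$ for a fixed finite measure $\lambda$.
- For a region $\Lambda$, the observable $X_\Lambda$ is the sum of those $h_x$ that involve a cell of $\Lambda$. Here the $h_x$ are translates of one bounded function of the cells $\{0,1\}^d$.

We take $X_N=X_\Lambda$ for a cube $\Lambda$ of $N$ cells, with Gibbs measure $\mu_N$. The boundary conditions may be periodic, or fixed and arbitrary. With large enough cells, this class includes discrete or continuous spins with bounded finite range interactions. It also includes hard core fluids with a bounded tail of finite range.

Suppose that $l>0$ and that exactly two phases coexist. By this we mean that every periodic Gibbs state is a mixture of two translation invariant ones, $\nu_1$ and $\nu_2$, with $\nu_j(h_0)=u_j$. Suppose also that the specific heats exist, that is, $p(\xi)=u_j\xi+c_j\xi^2/2+o(\xi^2)$ on the two sides. For the block $B=\{1,\dots,K-1\}^d$, let $V_B(\sigma)$ be the variance of $X_B$ under $\gamma_B(\cdot|\sigma)$, and put

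$$\chi_j(K)=K^{-d}\nu_j(V_B),\qquad \delta_*=\inf_K\max_j|c_j-\chi_j(K)| .$$

The fluctuation formula for the specific heat is the statement $\chi_j(K)\to c_j$, and it implies $\delta_*=0$.

Fix $K$, and consider the translates of $B$ by $K\mathbb Z^d$ that lie in the interior of the cube. They are conditionally independent given the remaining cells, and no $h_x$ involves two of them. This way of bounding a characteristic function goes back to Dobrushin and Tirozzi [9]. For small $t$, Taylor's theorem gives, uniformly in $\sigma$,

$$\ln|\gamma_B(e^{tX_B})|=\ln\gamma_B(e^{\xi X_B})-\tfrac12\theta^2V_B+O_K(|t|^3).$$

Integrate out the blocks, take absolute values, and restore the blocks. With $V=\sum_BV_B$ and $\tau=\theta^2/2$, this yields

$$\frac1N\ln|M_N(t)|\le\Psi_N(\xi,\tau)+O_K(|t|^3),\qquad \Psi_N(\xi,\tau)=\frac1N\ln\mu_N\big(e^{\xi X_N-\tau V}\big).\tag{7}$$

The function $\Psi_N$ is a real free energy. Put $\alpha=(\chi_2-\chi_1)/l$, so that $b=\alpha u_j-\chi_j$ is the same for both phases. We claim that

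$$(\alpha\partial_\xi+\partial_\tau)\Psi_N\to b\tag{8}$$

whenever $N\to\infty$ and $(\xi,\tau)\to0$ together.

The left side is the mean of $(\alpha X_N-V)/N$ in the measure tilted by $e^{\xi X_N-\tau V}$. Average that measure over those shifts in $K\mathbb Z^d$ whose distance from the faces exceeds the square root of the side. Its conditional law in a fixed finite set $\Lambda$ has a density with respect to $\gamma_\Lambda$ that tends uniformly to 1. Its marginals are therefore bounded by multiples of $\lambda^{\otimes\Lambda}$. By weak compactness, every subsequence has a further subsequence converging on all bounded local functions.

The limit is periodic, and it is invariant under each $\gamma_\Lambda$ because these kernels preserve locality. It is thus a mixture of $\nu_1$ and $\nu_2$. In every such mixture the mean of $\alpha X-V$ per cell is $b$, which proves (8).

Integrate (8) from $(\xi-\alpha\tau,0)$ to $(\xi,\tau)$. Uniformly in $|t|\le5R$, we find

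$$\Psi_N(\xi,\tau)=p(\xi-\alpha\tau)+b\tau+o(R^2)=u_j\xi+\tfrac12c_j\xi^2-\tfrac12\chi_j\theta^2+o(R^2),$$

where $j$ is determined by the sign of $\xi-\alpha\tau$. By (7), the bounds (5) hold with $P_j=u_jt+c_jt^2/2$ and $\eta=13R^2\max_j|c_j-\chi_j(K)|+o(R^2)$. For these polynomials $\Xi=(\Delta c/2l)\theta^2+O(\theta^4)$. Applying Corollary 1 and then optimizing over $K$, we obtain the locus.

**Theorem III.** *Consider a finite range system with $l>0$, exactly two phases, and one-sided specific heats $c_1,c_2$. Then, with $C$ absolute,*

$$\frac1N\sum_{Q_R}\Big|\ln r-\frac{\Delta c}{2l}\theta^2\Big|\le C\delta_*R^3+o(R^3).$$

*If the fluctuation formula holds in both phases, the mean distance of the zeros in $Q_R$ from the locus (1) is $o(R^2)$.*

No rate of decay of correlations is required here. Moreover, the two-phase hypothesis was used only for the observables $h_x$ and $V_B$. Phases related by an internal symmetry, discrete or continuous, may therefore be counted as one.

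To reach higher orders we make the hypotheses quantitative. Let $\nu_1,\nu_2$ be translation invariant Gibbs states with $\nu_j(h_0)=u_j$ and $u_1<u_2$. Write $\Lambda_n=\{-n,\dots,n\}^d$, and let $S^m$ be the set of cells within distance $m$ of $S$. We assume that there are constants $a,C>0$, and a sequence $\epsilon_m$ decaying faster than any power, with the following two properties.

**(H1)** For all large $n$ and every event $E$ determined by the cells of $\Lambda_n$,

$$\limsup_{N\to\infty}\frac1N\ln\mu_N\Big(\exp\Big\{n^{-a}\sum_x\mathbf 1_{E_x}\Big\}\Big)\le C[\nu_1(E)+\nu_2(E)]+\epsilon_n ,$$

where $E_x$ runs over the translates of $E$ that fit in the cube.

**(H2)** Let $\Lambda$ and $S$ be finite, let $m\ge1$, and let $f$ be a function of the cells of $S$ with $|f|\le1$. For each $j$ there is a function $f'$ of the cells of $S^m\setminus\Lambda$, with $|f'|\le1$, such that $\nu_j(|\gamma_\Lambda f-f'|)\le|S|\epsilon_m$.

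The first condition says that patterns which are rare in both phases are sparse. The second is the strong mixing condition of Dobrushin and Shlosman [10], required only for typical boundary conditions. Both involve only the probability measures at the transition point.

We resample the system on several shifted grids, in the spirit of Olivieri and Picco [10]. Put $K_0=2dm+1$ and $K=(d+1)K_0$. For $i=0,\dots,d$, let the wall $W_i$ consist of the cells having some coordinate congruent to $iK_0$ modulo $K$. No cell lies within distance $dm$ of all $d+1$ walls. Otherwise one of its $d$ coordinates would be within $dm$ of two different residues $iK_0$.

Let $T_i$ be the kernel that resamples all the blocks cut out by $W_i$, and put $T=T_d\cdots T_0$. Fix an order $k\ge2$, and let $f=h_{x_1}\cdots h_{x_s}$ with $s\le k$ and support $S_0$. Apply (H2), taking for $\Lambda$ the union of the blocks that meet $S_0^m$. It shows that $T_0f$ is close in $L^1(\nu_j)$ to a function of the cells of $S_1=W_0\cap S_0^m$.

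Repeat this step with $S_{i+1}=W_i\cap S_i^m$. The sets $S_i$ have $O(m^d)$ cells, and $S_{d+1}$ is empty by the choice of the walls. Each $T_i$ preserves $\nu_j$ and is a contraction of $L^1(\nu_j)$. Hence, uniformly in $x_1,\dots,x_s$,

$$\nu_j\big(|Tf-\nu_j(f)|\big)=O(m^{-\infty}),\tag{9}$$

where $O(m^{-\infty})$ means smaller than every power of $1/m$.

Realize each block update with its own independent uniform variable. Let $Y_x$ be the value of $h_x$ after all the updates, and let $\mathbb E_\sigma$ denote expectation for the initial configuration $\sigma$. For some $\rho$ proportional to $m$, the variable $Y_x$ depends only on cells and uniform variables within distance $\rho/2$ of $x$. Given $\sigma$, families of $Y$'s at distance greater than $\rho$ are thus independent. Their joint cumulants of order $s\le k$ vanish on tuples of diameter greater than $k\rho$.

Cumulants are polynomials in moments. By (9), the cumulant $\kappa_\sigma(Y_{x_1},\dots,Y_{x_s})$ is therefore within $O(m^{-\infty})$, in $L^1(\nu_j)$, of the cumulant $\nu_j(h_{x_1};\dots;h_{x_s})$. Choosing $m$ proportional to the diameter shows that the latter decays faster than any power of the diameter. We may thus define

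$$p_j^{(s)}=\sum_{x_2,\dots,x_s}\nu_j(h_0;h_{x_2};\dots;h_{x_s}),\qquad \kappa_s(x,\sigma)=\sum_{x_2,\dots,x_s}\kappa_\sigma(Y_x,Y_{x_2},\dots,Y_{x_s}),$$

and we have $\nu_j(|\kappa_s(x,\cdot)-p_j^{(s)}|)=O(m^{-\infty})$. Put $P_j(t)=\sum_{s=1}^kp_j^{(s)}t^s/s!$.

Given a small $R$, choose $m=\lfloor R^{-1/(2dk+2a)}\rfloor$ and $n=(k+1)\rho$. Say that $x$ is *of type $j$* if $|\kappa_s(x,\sigma)-p_j^{(s)}|\le R^k$ for all $s\le k$, and *bad* if it is of neither type. By Markov's inequality, being bad has probability $O(R^\infty)$ in both phases. This event is determined by $x+\Lambda_n$, and its definition is $K$-periodic in $x$.

In the finite cube we update only the interior blocks, which preserves $\mu_N$. We declare bad the $o(N)$ sites within distance $2n$ of the faces. Let $N_1,N_2,N_b$ be the numbers of sites of the three kinds. Apply (H1) to the union of the $K^d$ bad events, each translated to the origin. This gives

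$$N^{-1}\ln\mu_N\big(e^{n^{-a}N_b}\big)=O(R^\infty).\tag{10}$$

We now use a theorem of Féray, Méliot and Nikeghbali [11]. If $N$ variables bounded by $A$ have a dependency graph of maximal degree $\mathsf D$, then the $s$-th cumulant of their sum is at most $2^{s-1}s^{s-2}N(\mathsf D+1)^{s-1}A^s$ in modulus. In our case the $s$-th term of the cumulant series is at most $N\rho^{-d}(C\rho^d|t|)^s$.

Since $\rho^{dk}R=O(R^{1/2})$, the series converges for $|t|\le5R$, and the terms beyond order $k$ contribute $O(NR^k)$. Each bad site contributes $O(R)$ to the first $k$ terms. Thus, uniformly in $\sigma$,

$$\ln\mathbb E_\sigma e^{t\sum Y_x}=N_1P_1(t)+N_2P_2(t)+O(RN_b+NR^k).\tag{11}$$

The $\mu_N$ average of the exponential of (11) is $M_N(t)$. Since $R=o(n^{-a})$, (10) and (11) give the upper bound in (5) with $\eta=O(R^k)$.

For the lower bound at $t\ge0$, consider the event

$$\mathcal G=\Big\{\sum_x\kappa_1(x,\sigma)\ge N(u_2-R^k)\Big\}.$$

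Its probability is $e^{-o(N)}$. Indeed, suppose it were at most $e^{-cN}$ along a subsequence, with $c>0$. For $\xi\downarrow0$ at fixed $R$, the cumulant bound would give

$$p(\xi)\le\max\{(u_2-R^k)\xi,\ \|h_0\|_\infty\xi-c\}+O(\xi^2),$$

contrary to $p'(0+)=u_2$.

By (10), the event $N_b>NR^k$ is exponentially unlikely. So $\mathcal G\cap\{N_b\le NR^k\}$ still has probability $e^{-o(N)}$. On this event $lN_1=O(NR^k)$, and (11) equals $NP_2(t)+O(NR^k)$. This is the required lower bound, and $t\le0$ is treated in the same way.

Hence (5) holds with $\eta=O(R^k)$ for every $k$. We apply Corollary 1 with $2k+1$ in place of $k$, and obtain the following.

**Theorem IV.** *Let a finite range system satisfy (H1) and (H2). Then $p$ has asymptotic Taylor series $\sum_sp_j^{(s)}\xi^s/s!$ on the two sides of the transition. Put $\Delta_s=p_2^{(s)}-p_1^{(s)}$, and solve (4) in formal power series with $D(t)=\sum_s\Delta_st^s/s!$. Let $\Xi_k$ and $G_k$ be the truncations of the solution at degree $k$. Then, for every $k$,*

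$$\frac1N\sum_{Q_R}|\ln r-\Xi_k(\theta)|=O(R^{k+2}),\qquad \frac{\mathcal N(R,[0,R])}N=G_k(R)+O(R^{k+1}).$$

The series need not converge. With $\Delta_1=l$ and $\Delta_2=\Delta c$, the real and imaginary parts of (4) give $\Xi=(\Delta c/2l)\theta^2+O(\theta^4)$ and

$$2\pi G=l\theta+\Big(\frac{(\Delta c)^2}{2l}-\frac{\Delta_3}6\Big)\theta^3+\cdots .$$

The angular density, understood as the series $g=G'$, is

$$2\pi g(\theta)=l\Big\{1+\Big[\frac32\Big(\frac{\Delta c}l\Big)^2-\frac{\Delta_3}{2l}\Big]\theta^2+\cdots\Big\}.\tag{12}$$

The density in (1) is thus correct to order $\theta^2$ exactly when $\Delta_3=0$. For the lattice models of [6], the extra term is implicit in the equations given there. At a symmetric transition the even $\Delta_s$ vanish, so $\Xi=0$. The mean distance of the zeros from the unit circle is then smaller than every power of $R$.

It remains to exhibit a continuum system that satisfies (H1) and (H2). In the Widom–Rowlinson model [12] in $\mathbb R^d$, $d\ge2$, red and blue particles each have activity $\zeta$. Unlike particles may not come within distance $1/2$ of each other. Integrating out the red particles leaves a blue fluid at inverse temperature $\beta_c=\zeta$. Its energy $U$ is the volume covered by the balls of radius $1/2$ about its particles.

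We take unit cells, periodic boundary conditions and $X_N=\zeta U$, with $h_x$ the contribution of $x+[\frac12,\frac32)^d$. This system is of finite range. Its $M_N(t)$ is the normalized partition function of the blue fluid at activity $\zeta$ and inverse temperature $\beta_c(1-t)$.

Call a configuration larger if it has more red and fewer blue particles. For a bounded region $\Gamma$, let $\mu_\Gamma$ be the measure in which blue particles are confined to $\Gamma$. We use the following standard facts [13].

- The Gibbs kernels increase stochastically with the boundary condition. As $\Gamma$ grows, $\mu_\Gamma$ decreases to a translation invariant Gibbs state $\nu_1$. Exchanging the colours gives $\nu_2$. The pressure exists, and its one-sided slopes are $u_j=\nu_j(h_0)$. Each colour is dominated by a Poisson process of activity $\zeta$.
- If colours are ignored, the particles form a continuum random cluster model, both on the torus and under $\mu_\Gamma$. This process dominates a Poisson process of activity $c_d\zeta$, where $c_d>0$ depends only on $d$.

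Divide each cell into subcubes of diameter at most $1/4$, and call the cell *full* if none of them is empty. A connected set of full cells has a single colour. For large $\zeta$, the full cells dominate independent site percolation with density close to 1.

Let $J_n$ be the event that a connected shell of full cells in $\Lambda_{3n}\setminus\Lambda_{2n+1}$ cuts every chain of adjacent cells across this annulus. For large $n$, the Peierls estimate for the independent model gives $J_n$ probability at least $1-e^{-n}$. The same bound holds for a shell that is also joined to infinity by full cells. Under $\mu_\Gamma$ such a shell is red. Likewise, the cells determining $h_0$ are joined to infinity with probability close to 1. Hence $u_1/\zeta$ is close to 0 and $u_2/\zeta$ is close to 1, so $l>0$.

Let $\mathcal C$ consist of the cells outside $\Lambda_{3n}$, together with those joined to them by chains of adjacent cells containing blue particles. Let $\Gamma$ be the set of cells at distance at least 2 from $\mathcal C$, and put $H_n=\{\Gamma\supset\Lambda_{2n}\}$. The event that $\Gamma$ equals a given set is determined by the blue particles outside that set. The cells adjacent to $\Gamma$ contain no blue particles. Therefore, given $\Gamma$ and any boundary condition outside $\Lambda_{3n}$, the configuration in $\Gamma$ has law $\mu_\Gamma$. A red shell implies $H_n$, and a blue shell implies the colour-exchanged event $H_n'$. In particular $\nu_1(H_n)\ge1-e^{-n}$.

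Let $q_x$ be the number of red minus the number of blue particles in cell $x$, and put $\omega_m=\mu_{\Lambda_m}(q_0)-\nu_1(q_0)\ge0$. On $H_n$, the conditional mean of $q_0$ is at least $\mu_{\Lambda_{3n}}(q_0)$. The Cauchy–Schwarz inequality on the complement of $H_n$ then gives $\omega_{3n}\le Ce^{-n/2}$. Since $\omega_m$ is decreasing, it decays exponentially.

If two ordered configurations differ in cell $x$, their values of $q_x$ differ by at least 1. A monotone coupling therefore shows that, for $\Gamma\supset S^m$, the laws $\mu_\Gamma$ and $\nu_1$ on $S$ are within $|S|\omega_m$ in total variation.

To verify (H1), let $E$ be determined by $\Lambda_n$. By the last two paragraphs, for every boundary condition outside $\Lambda_{3n}$, the event $E'=E\cap(H_n\cup H_n')$ has probability at most

$$\pi_n=\nu_1(E)+\nu_2(E)+2|\Lambda_n|\omega_n .$$

Also $\mathbf 1_E\le\mathbf 1_{E'}+\mathbf 1_{J_n^c}$. Split the translates into $(7n)^d$ classes, within each of which the boxes $x+\Lambda_{3n}$ are disjoint. For a class of $N'$ boxes,

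$$\mu_N\big(e^{\sum\mathbf 1_{E'_x}}\big)\le e^{2\pi_nN'},\qquad \mu_N\big(e^{\sum\mathbf 1_{J^c_{n,x}}}\big)\le e^{2e^{-n}N'}.$$

The first bound follows by conditioning on the outside of one box at a time, and the second by Poisson domination. Hölder's inequality with $2(7n)^d$ factors now gives (H1) with $a=d+1$.

To verify (H2), let $\sigma^+$ agree with $\sigma$ on $S^m$ and be filled with red particles elsewhere. Put $f'=\gamma_{\Lambda\cap S^m}(f|\sigma^+)$, where the kernel imposes only the constraints that involve a resampled particle. This is a function of the cells of $S^m\setminus\Lambda$. The kernel dominates $\gamma_\Lambda(\cdot|\sigma)$, so a monotone coupling gives

$$|\gamma_\Lambda f-f'|\le2\sum_{x\in S}\big[\gamma_{\Lambda\cap S^m}(q_x|\sigma^+)-\gamma_\Lambda(q_x|\sigma)\big].$$

The $\nu_1$ mean of the second term in the bracket is $\nu_1(q_0)$. The first term increases with $\sigma$. Its $\nu_1$ mean is thus at most its mean in the Gibbs measure of $S^m$ with the filled red boundary condition. By consistency of the kernels, this is the mean of $q_x$ in that measure. That measure is a $\mu_\Gamma$ with $\Gamma\supset S^{m-1}$, so the mean is at most $\nu_1(q_0)+\omega_{m-1}$. This proves (H2) for $j=1$ with $\epsilon_m=2\omega_{m-1}$, and exchanging the colours proves it for $j=2$.

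**Corollary 2.** *For $d\ge2$ and all sufficiently large $\zeta$, Theorem IV holds for the complex temperature zeros of the periodic Widom–Rowlinson fluid at its liquid–vapour transition. In particular, their locus is given by (1) to order $\theta^2$, and their density by (12).*

In conclusion, positivity of the weights alone fixes the direction and the density with which the zeros reach a first order transition. The curvature of the locus is not fixed by the free energy, or by an approximate shape of the energy distribution. It follows from locality, together with the presence of just two phases and the fluctuation formula. When the phases mix well, every further coefficient is determined by the jumps of the cumulants. We do not know whether the term $\delta_*$ in Theorem III is necessary for finite range systems.

---

**References**

[1] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952); T. D. Lee and C. N. Yang, *ibid.* **87**, 410 (1952).

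[2] M. E. Fisher, in *Lectures in Theoretical Physics*, Vol. 7C (University of Colorado Press, 1965).

[3] S. Grossmann and W. Rosenhauer, Z. Phys. **207**, 138 (1967); W. Janke and R. Kenna, J. Stat. Phys. **102**, 1211 (2001).

[4] K.-C. Lee, Phys. Rev. E **53**, 6558 (1996), cond-mat/9411040; see also Phys. Rev. Lett. **73**, 2801 (1994).

[5] J. Lee and K.-C. Lee, cond-mat/0001240.

[6] M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks and R. Kotecký, Phys. Rev. Lett. **84**, 4794 (2000); Commun. Math. Phys. **251**, 79 (2004); M. Biskup, C. Borgs, J. T. Chayes and R. Kotecký, J. Stat. Phys. **116**, 97 (2004).

[7] P. Erdős and P. Turán, Ann. Math. **51**, 105 (1950); K. Soundararajan, arXiv:1802.06506; B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996).

[8] W. Bergweiler and A. Eremenko, arXiv:1409.4640; M. Michelen and J. Sahasrabudhe, *Central limit theorems and the geometry of polynomials*, arXiv:1908.09020.

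[9] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[10] R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. **46**, 983 (1987); E. Olivieri and P. Picco, *ibid.* **59**, 221 (1990).

[11] V. Féray, P.-L. Méliot and A. Nikeghbali, *Mod-φ Convergence: Normality Zones and Precise Deviations* (Springer, 2016), Chap. 9.

[12] B. Widom and J. S. Rowlinson, J. Chem. Phys. **52**, 1670 (1970); D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971).

[13] J. T. Chayes, L. Chayes and R. Kotecký, Commun. Math. Phys. **172**, 551 (1995); H.-O. Georgii and O. Häggström, *ibid.* **181**, 507 (1996); H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997); D. Dereudre and P. Houdebert, arXiv:1807.04988.
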